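# Spitzer permutations for arbitrary step sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrenborg, Hetyei and Readdy asked which permutations occur as the relative order of the vertices of a tilted lattice path, and they treated the step sets $\{1,1-k\}$. We treat all finite step sets. We determine exactly when the permutation determines the path, and exactly when its restriction to the up steps does. For every step set we show that the number of permutations is asymptotic to a positive constant times the number of paths. We also extend their tree characterization and their continuant formula from Fuss–Catalan paths to rational Dyck paths.

## 1. Introduction

### 1.1 Setting

A *step set* is a finite set $S\subset\mathbb Z$ with greatest common divisor $1$ that contains a positive and a negative element. Every integer is then a sum of elements of $S$. Let $\mathcal E_m$ be the set of paths $h=(h_0,\dots,h_m)$ with steps $h_i-h_{i-1}\in S$ such that
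$$h_0=0,\qquad h_m=1,\qquad h_i\ge 1\quad(1\le i\le m).$$
The tilted heights $h_i-i/m$, for $1\le i\le m$, are distinct. They order the indices by the rule
$$i\prec j\iff h_i<h_j,\ \text{ or }\ h_i=h_j\text{ and }i>j. \tag{1}$$
The *Spitzer permutation* $\operatorname{perm}(h)\in\mathfrak S_m$ is the pattern (relative order) of the tilted heights. The *short permutation* $\operatorname{short}(h)$ is their pattern at the indices $1\le i<m$ with $h_{i+1}>h_i$. Put
$$E_m=|\mathcal E_m|,\qquad P_m=|\operatorname{perm}(\mathcal E_m)|.$$

Restricting to positive paths loses nothing. By the cycle lemma, each word in $S^m$ with sum $1$ has exactly one rotation in $\mathcal E_m$, and rotating the word rotates the permutation. Hence the words with sum $1$ give $mP_m$ permutations in all, and
$$E_m=\frac1m\,[z^1]\Big(\sum_{s\in S}z^s\Big)^m. \tag{2}$$

The *Foata–Strehl tree* of a word with distinct letters has the position of the least letter as its root. Its left and right subtrees are the trees of the subwords on either side of that letter. We write $x_J=\prod_{j\in J}x_j$.

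### 1.2 Previous results

For $S=\{1,1-k\}$, Ehrenborg, Hetyei and Readdy [EHR] proved the following.

- Both $\operatorname{perm}$ and $\operatorname{short}$ are injective (Proposition 4.9), so both classes are counted by Fuss–Catalan numbers.
- The short permutations are those whose Foata–Strehl tree is numbered levelwise and has a multiple of $k-1$ vertices on each maximal right chain (Theorem 4.13).
- The generating function by number of vertices on each level is $x_1Q_k(x_2,\dots,x_r)/Q_k(x_1,\dots,x_r)$. Here $Q_k=\sum_J(-1)^{|J|/k}x_J$, summed over disjoint unions $J$ of intervals of $k$ integers (Theorem 3.9).

The last result extends a continued fraction of Flajolet [Fl]. Branched continued fractions for the same paths appear in [PSZ].

For any two-element step set, $\operatorname{perm}$ is injective because its descents mark the down steps. Ceballos, Denton and Hanusa [CDH] note this for the "reading permutation" of a rational Dyck path. Asymptotic counts of the paths themselves are classical; see [BF]. The ranking of the positions of a walk is also studied in [AFP] and [EM], with different aims. I know of no earlier injectivity criterion, or count of the permutations, for general step sets.

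### 1.3 New results

Let $S_+=\{s\in S:s>0\}$ and $S_-=\{-s:s\in S,\ s\le0\}$. A zero step thus counts as a down step. Call $S$ *separated* if

- $S_+=\{a\}$ and distinct elements of $S_-$ differ by at least $a$, or
- $S_-=\{b\}$ and distinct elements of $S_+$ differ by at least $b$.

**Theorem 1.** *The map $\operatorname{perm}$ is injective on every $\mathcal E_m$ if and only if $S$ is separated. In that case $P_m$ is given by (2). Otherwise there is a nonempty zero-sum word over $S$, of length $\ell$ say, such that $P_m\le E_m-E_{m-\ell}$ for all $m>\ell$.*

For example, with one up step $a$ and two down steps $-b,-c$, the permutation determines the path exactly when $|b-c|\ge a$. For separated $S$, the proof gives a step-by-step procedure that decides whether a given permutation occurs.

The main result counts the permutations for every step set. Let $d$ be the greatest common divisor of the differences of elements of $S$, and fix $s_0\in S$. Then $\gcd(s_0,d)=1$. Call $m$ *admissible* if $ms_0\equiv1\pmod d$; for other $m$ the set $\mathcal E_m$ is empty. Let $\lambda>0$ minimize $\sum_{s\in S}\lambda^s$, let $\rho$ be the minimum, and put $\sigma^2=\rho^{-1}\sum_s s^2\lambda^s$. Let $N(h)$ be the number of paths in $\mathcal E_m$ with the same Spitzer permutation as $h$.

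**Theorem 2.** *Let $S$ be any step set, and let $m\to\infty$ through admissible values. For $h$ uniform in $\mathcal E_m$, the number $N(h)$ converges in distribution to an almost surely finite random variable $N_\infty$. With $\kappa_S=\mathbb E[1/N_\infty]\in(0,1]$,*
$$P_m\sim\kappa_S\,E_m\sim \frac{\kappa_S\,d}{\lambda\sigma\sqrt{2\pi}}\;\rho^m\,m^{-3/2}.$$
*Moreover, $\kappa_S=1$ if and only if $S$ is separated.*

Next let $S=\{a,-b\}$. A path in $\mathcal E_m$ has $p$ up steps and $q$ down steps, where $p+q=m$ and $pa-qb=1$. After tilting and rescaling, its steps are $+q$ and $-p$. For $m>1$ this identifies $\mathcal E_m$ with the *$(p,q)$-Dyck paths*: paths from $0$ to $0$ with $p$ steps $+q$ and $q$ steps $-p$ that are positive in between. Every coprime pair of positive integers $(p,q)$ arises. The case treated in [EHR] is $(p,q)=((k-1)n+1,\,n)$.

Identify the vertices of a binary tree with $p-1$ vertices with $1,\dots,p-1$, in in-order. Let $\ell(v)$ be one more than the size of the left subtree of $v$. Define
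$$\operatorname{res}(v)=\big(q\,\ell(v)\bmod p\big)\in\{1,\dots,p-1\},\qquad U(0)=0,\qquad U(v)=U(v-\ell(v))+\operatorname{res}(v).$$

**Theorem 3.**

**(a)** *The map $\operatorname{short}$ is injective on every $\mathcal E_m$ if and only if $S=\{a,-b\}$ with $a\le b$.*

**(b)** *Let $1\le q<p$ be coprime. Then $\omega\in\mathfrak S_{p-1}$ is the short permutation of a $(p,q)$-Dyck path if and only if its Foata–Strehl tree satisfies both of the following:*

- *(i) $\operatorname{res}(v)<\operatorname{res}(w)$ whenever $w$ is the left child of $v$;*
- *(ii) $\omega$ is the pattern of $U(1),\dots,U(p-1)$.*

*Taking the unlabelled tree is a bijection from the paths to the binary trees satisfying (i). Both the permutations and the trees are therefore counted by $\frac1{p+q}\binom{p+q}{p}$.*

**(c)** *Let $p\ge2$ and $q\ge1$ be coprime, in either order of size. For $\omega\in\mathfrak S_{p-1}$ put $\omega(0)=0$ and $g_j=\big(q(\omega^{-1}(j)-\omega^{-1}(j-1))\bmod p\big)$. Then $\omega$ is the short permutation of a $(p,q)$-Dyck path if and only if*
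$$\sum_{\omega(i-1)<j\le\omega(i)}g_j\le q\qquad(1\le i\le p-1).$$

For the continuant formula, keep $S=\{a,-b\}$ and put $k=a+b$. A *tile* is the set of heights of a closed walk with $b$ steps $a$ and $a$ steps $-b$. Let $e$ satisfy $1\le e<k$ and $ea\equiv1\pmod k$. A *root tile* is a set $\{h_1,\dots,h_e\}$ with $h\in\mathcal E_e$.

Let $\mathcal Q_r$ be the family of subsets of $\{1,\dots,r\}$ that are disjoint unions of tiles, including the empty set. Let $\mathcal R_r$ be the family of subsets that are disjoint unions of one root tile and any number of tiles.

**Theorem 4.** *For $S=\{a,-b\}$, the generating function of Spitzer permutations by number of vertices on each level is*
$$\sum_{m\ge1}\ \sum_{\substack{h\in\mathcal E_m\\ \max h\le r}}x_{h_1}\cdots x_{h_m}
=\frac{\sum_{J\in\mathcal R_r}(-1)^{\lfloor |J|/k\rfloor}\,x_J}{\sum_{J\in\mathcal Q_r}(-1)^{|J|/k}\,x_J}.$$

For $a=1$, the tiles are the intervals of $k$ integers and the only root tile is $\{1\}$. This gives Theorem 3.9 of [EHR]. That such a series is a quotient of determinants is classical. The content of Theorem 4 is the explicit expansion, in which each set occurs once and nothing cancels.

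I do not obtain a closed form for $\kappa_S$ when $S$ is not separated, nor a count of the short permutations when $q>p$.

## 2. Proof of Theorem 1

Suppose the height at index $i$ is changed from $z$ to $z'>z$, while the height at index $u$ is kept. By (1), the relative order of $u$ and $i$ changes exactly when
$$u<i\text{ and }z\le h_u<z',\qquad\text{or}\qquad u>i\text{ and }z<h_u\le z'. \tag{3}$$
Also, the step from $i$ to $i+1$ is positive exactly when $i\prec i+1$.

**Separated sets.** Suppose that $h\ne h'$ have the same permutation.

First let $S_+=\{a\}$, with gaps at least $a$ in $S_-$. Let $i$ be the first index where the paths differ, and call the two heights there $z<z'$. We have $i\ge2$, because both paths start with $a$. The two steps into $i$ differ and are of the same kind, so both are nonpositive. Hence $1\le z$ and $z+a\le z'\le h_{i-1}$. Let $u$ be the first index with $h_u\ge z$. Then $1\le u<i$ and $h_u\le z-1+a<z'$. By (3) the permutations differ, a contradiction.

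Now let $S_-=\{b\}$, with gaps at least $b$ in $S_+$. Let $i$ be the last index where the paths differ, again with heights $z<z'$. Both steps out of $i$ are positive, so $1\le z$ and $z+b\le z'<h_{i+1}$. Let $u$ be the last index with $h_u>z$. Then $i<u<m$ and $h_u\le z+b\le z'$. Again (3) gives a contradiction.

These arguments also decode a permutation. Build the path from left to right in the first case, and from right to left in the second. At each index, at most one step gives a positive height consistent with the permutation and the heights already chosen. The permutation occurs exactly when this procedure completes a path in $\mathcal E_m$.

**Sets that are not separated.** At least one of the following holds:

- (I) there are $a\in S_+$ and $b<c$ in $S_-$ with $c-b<a$;
- (II) there are $b\in S_-$ and $a<a'$ in $S_+$ with $a'-a<b$.

This is immediate if $S_+$ or $S_-$ has one element. If both have at least two, then (I) holds when $\max S_-<\max S_+$, and (II) holds otherwise.

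Using exponents for repeated letters, define the zero-sum word
$$Y=a^{\,b+c}(-b)^a(-c)^a\ \text{ in case (I)},\qquad Y=a^{\,b}(a')^{b}(-b)^{a+a'}\ \text{ in case (II)}. \tag{4}$$
Obtain $Y'$ by exchanging the two adjacent letters $(-b)(-c)$ in case (I), or $a\,a'$ in case (II). Both words have nonnegative partial sums. Their paths differ at one vertex, where the heights are $0<z<z'$. We check that no other vertex satisfies (3).

In case (I), $z'=ac$ and $z=ac-(c-b)$. Each earlier height is a multiple of $a$ or is at least $z'$, so it is not in $[z,z')$. Each later height is at most $(a-1)c\le z$.

In case (II), $z=ab$ and $z'=ab+a'-a$. Each earlier height is less than $z$. Each later height is a multiple of $b$ or exceeds $z'$, so it is not in $(z,z']$.

Let $\ell$ be the length of $Y$. Insert $Y$ or $Y'$ at the first maximum of a path in $\mathcal E_{m-\ell}$. Both positions of the changed vertex are strictly above all vertices of the original path. Hence the two resulting paths have the same permutation.

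The first maximum of either resulting path lies at a fixed position of the inserted word. So the inserted word and the original path can be recovered from it. We therefore have $E_{m-\ell}$ disjoint pairs of paths with equal permutations, and $P_m\le E_m-E_{m-\ell}$. ∎

## 3. Proof of Theorem 2

We show that the permutation of a typical path determines all its steps except those near the minimum and the maximum. We then show that these two parts of the path have a joint limit law.

Put $M=\max_{s\in S}|s|$. The positive constants $C,c$ may depend on $S$ and on words that have been fixed.

### 3.1 Random walk estimates

Let $X$ be the random walk with step law $\mu(s)=\lambda^s/\rho$. It has mean $0$ and variance $\sigma^2$. The *dual walk* has the negated steps. Put
$$\theta=\min\{n\ge1:X_n\le0\},\qquad G_n(x,y)=\mathbb P_x(X_n=y,\ \theta>n).$$

We use the local limit theorem [Fe, §XV.5]: uniformly over $y\equiv ns_0\pmod d$,
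$$\sqrt n\;\mathbb P_0(X_n=y)=\frac{d}{\sigma\sqrt{2\pi}}\,e^{-y^2/(2\sigma^2n)}+o(1).$$
Every path in $\mathcal E_m$ has probability $\lambda\rho^{-m}$. By (2), for admissible $m$,
$$w_m:=G_m(0,1)=\lambda\rho^{-m}E_m=\frac1m\,\mathbb P_0(X_m=1)\sim\frac{d}{\sigma\sqrt{2\pi}}\,m^{-3/2}. \tag{5}$$
We write $\Pr_m$ for the uniform law on $\mathcal E_m$. It equals random walk probability divided by $w_m$.

The following estimates are standard.

**Lemma 5.** *For the walk and its dual, and for $x\ge0$ and $y,n,R\ge1$:*

- *(a) the probability of being at any specified point at time $n$ is at most $Cn^{-1/2}$;*
- *(b) from $x$, the probability of reaching $[R,\infty)$ before time $\theta$ is at most $(x+M)/R$;*
- *(c) the probability of staying for $n$ steps in a given interval of length $R$ is at most $Ce^{-cn/R^2}$;*
- *(d) $G_n(x,y)\le C(x+1)\,y\,n^{-3/2}$.*

*Proof.* Part (a) follows from the local limit theorem. By (a), a block of $C'R^2$ steps ends in the given interval with probability at most $1/2$ when $C'$ is large. This gives (c).

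For (b) we may assume $x<R$. Let $\eta$ be the earlier of $\theta$ and the hitting time of $[R,\infty)$. Optional stopping gives $x=\mathbb E_xX_\eta\ge R\,\mathbb P_x(X_\eta\ge R)-M$, which is (b).

The martingale $X_n^2-\sigma^2n$ and (b) give $\mathbb E_x\eta\le C(x+1)R$. Taking $R=\sqrt n$, we get
$$\mathbb P_x(\theta>n)\le \frac{x+M}{R}+\frac{\mathbb E_x\eta}{n}\le C(x+1)n^{-1/2}.$$
The final bound is trivial if $x\ge\sqrt n$. For (d), cut the path into thirds. Apply this bound to the first third and to the last third read backwards, and apply (a) to the middle third. ∎

For $h\in\mathcal E_m$, let $H$ be the maximum height and $\tau$ the first time it is attained. By Lemma 5(c) and (5),
$$\Pr\nolimits_m(H\le R)\to0\quad\text{for each fixed }R. \tag{6}$$

Call the first $\tau$ steps the *first part* of $h$, and the remaining steps the *second part*. Reverse the order of the steps within each part. The result is the path
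$$h^*_i=H-h_{\tau-i}\quad(0\le i\le\tau),\qquad h^*_i=H+1-h_{m+\tau-i}\quad(\tau\le i\le m). \tag{7}$$
These formulas show that $h^*\in\mathcal E_m$, with the same $H$ and $\tau$. So $h\mapsto h^*$ is an involution and preserves $\Pr_m$. For rational Dyck paths it is the rank complement, or conjugation, of [X] and [CDH].

### 3.2 A given word occurs at every middle level

Say that a word *occurs at level $j$* if it appears as consecutive steps starting from a vertex of height $j$.

**Lemma 6.** *Fix a word $W$ over $S$ with sum $1$. For $L\ge1$,*
$$\limsup_m\ \Pr\nolimits_m\big(W\text{ fails to occur at some level }j\text{ with }L\le j\le H-L\big)\le C/L .$$

*Proof.* We may assume that $L$ is large.

*Step 1.* Fix a nonempty word $Z$ and an integer $j_0$. Let $j$ be large and put $R=\lceil3j/2\rceil$. Start the walk at $0$ or $1$. We claim that it has probability $O(j^{-2})$ of reaching $[R,\infty)$ before $\theta$ with no occurrence of $Z$ at level $j+j_0$ on the way.

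The walk cannot jump over $I=[j-M,j+M]$. By Lemma 5(b), it reaches $I$ before $\theta$ with probability $O(1/j)$.

From any point of $I$, some word of bounded length leads to $j+j_0$ and then spells $Z$. So there are $r$ and $\varepsilon>0$, independent of $j$, such that from any point of $I$ the next $r$ steps contain the forbidden occurrence with probability at least $\varepsilon$. Call such a block of $r$ steps a *trial*. Start the first trial at the first visit to $I$. Start each later trial at the first visit to $I$ at or after the end of the preceding trial.

For large $j$, the walk cannot reach $R$ during a trial. A trial ends within bounded distance of $I$. By a translate of Lemma 5(b), the walk then reaches $[R,\infty)$ before the next trial with probability $O(1/j)$. So the probability of getting from $I$ to $[R,\infty)$ without the occurrence is at most
$$\sum_{i\ge1}(1-\varepsilon)^i\,O(1/j)=O(1/j).$$
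This proves the claim. The same proof applies to the dual walk.

*Step 2.* Call $j$ *$Z$-bad* for $h$ if $H\ge2j$ and neither part of $h$ contains an occurrence of $Z$ at level $j$. Let $\beta_j$ be the total random walk probability of the paths in $\mathcal E_m$ for which $j$ is $Z$-bad.

Cut such a path at its first and last visits to $[R,\infty)$. The initial piece lies in the first part, and the final piece lies in the second part. The possible initial pieces, of all lengths, are disjoint events, so their total probability is $O(j^{-2})$ by Step 1. A final piece read backwards is a dual walk from $1$. It avoids the reversed negative of $Z$ at level $j+\operatorname{sum}(Z)$. So the final pieces also have total probability $O(j^{-2})$.

Given the two outer pieces, the middle piece has a prescribed length $n$ and prescribed endpoints in $[R,R+M]$. It reaches height at least $2j$, so $n\ge cj$. Lemma 5(a) gives
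$$\beta_j\le Cj^{-9/2}. \tag{8}$$

If $n\ge m/3$, Lemma 5(d) bounds the probability of the middle piece by $Cj^2m^{-3/2}$. If $n<m/3$, the path stays in $[0,R+M]$ during its first or its last $\lfloor m/3\rfloor$ steps. Hence also
$$\beta_j\le Cj^{-2}m^{-3/2}+Ce^{-cm/j^2}. \tag{9}$$

Use (9) for $j\le m^{4/9}$ and (8) for larger $j$. This gives
$$\sum_{j\ge L}\beta_j\le \frac{C}{L}\,m^{-3/2}+Cm\,e^{-cm^{1/9}}+Cm^{-14/9}.$$
Since $14/9>3/2$, division by $w_m$ shows that $\Pr_m(\text{some }j\ge L\text{ is }Z\text{-bad})\le C/L+o(1)$.

*Step 3.* Taking $Z=W$ handles the levels $L\le j\le H/2$.

For the other levels, let $\overline W$ be the reverse of $W$. Apply Step 2 to $h^*$, with $Z=\overline W\,\overline W$ and with $L-1$ in place of $L$. Outside an event of probability at most $C/L+o(1)$, for each $j$ with $H/2<j\le H-L$ one part of $h^*$ contains $Z$ at level $H-j-1$. That part contains $\overline W$ at both levels $H-j-1$ and $H-j$.

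By (7), in the first part the former copy corresponds to an occurrence of $W$ in $h$ at level $j$. In the second part the latter copy does. ∎

### 3.3 The multiplicity is local

If $\max S=1$, then $S$ is separated and $N(h)=1$. In this subsection assume $a:=\max S\ge2$. Fix a word $W$ over $S$ with sum $1$ whose first letter is $a$.

**Lemma 7.** *Let $L\ge1$ and $H>2L+2M$. Suppose that $W$ occurs in $h$ at every level $j$ with $L\le j\le H-L$. If $\operatorname{perm}(h')=\operatorname{perm}(h)$, then $\delta=h'-h$ is constant on*
$$\mathrm{Mid}=\{i:L<h_i\le H-L\}.$$

*Proof.* Levels refer to $h$ throughout. The heights $h'$ weakly increase along $\prec$, so $\delta$ weakly increases along $\prec$ within each level.

Let $L\le j\le H-L$. The $\prec$-largest index of level $j$ is the first visit $f$ to that level. The $\prec$-smallest index of level $j+1$ is the last visit $g$ to that level. The occurrence of $W$ at level $j$ shows that $f<g$. Since $f\prec g$ also holds for $h'$, rule (1) forces $h'_f<h'_g$, that is, $\delta_f\le\delta_g$. Thus $\delta$ weakly increases along $\prec$ throughout the levels $L,\dots,H-L+1$.

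Let $t_j$ be the starting index of an occurrence of $W$ at level $j$. The step of $h$ out of $t_j$ is the largest available, so $\delta_{t_j+1}\le\delta_{t_j}$. For $L\le j\le H-L+1-a$, it follows that $\delta$ is constant on the $\prec$-interval from $t_j$ to $t_j+1$.

Since $a\ge2$, this interval contains all of level $j+1$, and in particular it contains $t_{j+1}$. So successive intervals overlap. Together they run from level $L$ to level $H-L+1$, and they cover $\mathrm{Mid}$. ∎

The *bottom $K$-window* of $h$ consists of its first $K$ steps and its last $K$ steps. The *top $K$-window* consists of the $K$ steps before $\tau$ and the $K$ steps after $\tau$, when these exist. By (6), $K<\tau<m-K$ with probability tending to $1$. The involution (7) then exchanges the two windows, up to reversing each word.

Let $\Omega_{L,K}$ be the event that:

1. the hypotheses of Lemma 7 on $h$ hold, and $K<\tau<m-K$;
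2. every index in $\mathrm{Low}=\{0\le i\le m:h_i\le L+M\}$ is within $K$ of $0$ or of $m$;
3. every index in $\mathrm{High}=\{i:h_i>H-L-M\}$ is within $K$ of $\tau$.

**Lemma 8.** *On $\Omega_{L,K}$, the number $N(h)$ is a function of the two $K$-windows, and this function does not depend on $m$. Moreover,*
$$\limsup_m\ \Pr\nolimits_m(\Omega_{L,K}^{\,c})\le C/L+C_LK^{-1/2}.$$

*Proof.* Extend (1) to the index $0$, which becomes the least element. Call an integer-valued function $\delta$ on $J\subseteq\{0,\dots,m\}$ *compatible* if $h+\delta$ induces the same order on $J$ as $h$, and has a step in $S$ from $i$ to $i+1$ whenever both lie in $J$. Then $N(h)$ counts the compatible functions on $\{0,\dots,m\}$ with $\delta_0=\delta_m=0$. Positivity of $h+\delta$ follows from the order condition.

The sets Low, Mid and High are $\prec$-intervals that cover all indices. Mid meets each of the other two, while Low and High are disjoint. So any two $\prec$-consecutive indices lie together in one of the three sets. So do the two ends of any step, because steps have size at most $M$. Hence $\delta$ is compatible exactly when its three restrictions are.

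Define two numbers.

- $N_-$ counts the compatible functions $\delta^-$ on Low that vanish at $0$ and $m$ and are constant on $\mathrm{Low}\cap\mathrm{Mid}$.
- $N_+$ counts the compatible functions $\delta^+$ on High that vanish on $\mathrm{High}\cap\mathrm{Mid}$.

Given such a pair, let $\gamma$ be the value of $\delta^-$ on $\mathrm{Low}\cap\mathrm{Mid}$. Define $\delta$ to be $\delta^-$ on Low, $\gamma$ on Mid, and $\gamma+\delta^+$ on High. This function is counted by $N(h)$. By Lemma 7, every function counted by $N(h)$ arises from exactly one pair. So $N(h)=N_-N_+$.

The number $N_-$ depends only on the heights of the vertices of Low in time order, and on which successive ones are joined by a step. By condition 2, the bottom window determines these data. The same holds for $N_+$ and the top window, with heights measured from $H$.

It remains to bound the probability. Condition 1 is handled by Lemma 6 and (6). By Lemma 5(d), condition 2 fails with probability at most
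$$\frac1{w_m}\sum_{K<i<m-K}\ \sum_{x=1}^{L+M}G_i(0,x)\,G_{m-i}(x,1)\le C_LK^{-1/2}.$$
When $K<\tau<m-K$, formula (7) shows that condition 2 for $h^*$ implies condition 3 for $h$. ∎

### 3.4 The two windows converge jointly

Put $V(x)=x-\mathbb E_xX_\theta$ for $x\ge1$, and $V(x)=0$ for $x\le0$. For $x\ge1$ we have
$$x\le V(x)\le x+M,\qquad V(x)=\sum_s\mu(s)V(x+s).$$
Let $\widehat V$ be the same function for the dual walk.

Uniqueness statements of the following kind are classical; see [D]. We include a proof, whose first half is the usual Choquet–Deny argument.

**Lemma 9.** *Let $g(t,x)$ be defined for integers $t\ge0$ and $x\equiv x_0+ts_0\pmod d$. Suppose that $0\le g(t,x)\le CV(x)$, and that*
$$g(t,x)=\sum_s\mu(s)\,g(t+1,x+s)\qquad(x\ge1). \tag{10}$$
*Then $g(t,x)$ is a constant multiple of $V(x)$.*

*Proof.* Take a nonempty zero-sum word over $S$. Let $\ell$ be its length, which is a multiple of $d$, and let $\varepsilon>0$ be its probability. Rotate it to have nonnegative partial sums. Iterating (10) along this word shows that every nonnegative solution $f$ satisfies
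$$f(t+\ell,x)\le \varepsilon^{-1}f(t,x)\qquad(x\ge1).$$

For either choice of sign, put $\Delta(t,x)=\pm\big(g(t+\ell,x)-g(t,x)\big)$. Let $\beta<\infty$ be the supremum of $\Delta(t,x)/V(x)$ over the points with $x\ge1$. Then $f=\beta V-\Delta$ is a nonnegative solution of (10).

Suppose $\beta>0$. For any $r$, choose $(t,x)$ with $x\ge1$ and $f(t,x)\le\varepsilon^r\beta V(x)/2$. Then $\Delta(t+i\ell,x)\ge\beta V(x)/2$ for $0\le i<r$. Summing gives
$$r\beta V(x)/2\le|g(t+r\ell,x)-g(t,x)|\le CV(x),$$
which is false for large $r$. So $\beta\le0$ for both signs, and $g$ has period $\ell$ in $t$.

By the local limit theorem, every large multiple of $d$ is the length of a zero-sum word. So $g$ has period $d$. Since $x$ determines $t$ modulo $d$, the function $g$ depends on $x$ alone.

Now (10) is a linear recurrence with constant coefficients. For large $x$, its solution is a sum of terms $\zeta^x$ with polynomial coefficients, where $\sum_s\mu(s)\zeta^s=1$. The only such $\zeta$ of modulus $1$ is $\zeta=1$, because $\gcd S=1$. Since $g$ grows at most linearly, $g(x)=\alpha x+O(1)$ as $x\to\infty$, for some $\alpha$. Thus $g-\alpha V$ is bounded, satisfies (10), and vanishes for $x\le0$. Optional stopping at the almost surely finite time $\theta$ shows that it is zero. ∎

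**Lemma 10.** *For each $K$, the joint law of the two $K$-windows under $\Pr_m$ converges.*

*Proof.* Let $F$ be either the empty condition, or the condition that the top $K$-window exists and has a specified value. For a path with arbitrary endpoints, the top window is again taken around the first maximum. Let $G^F_n(x,y)$ be the part of $G_n(x,y)$ that comes from paths satisfying $F$.

Fix the endpoints, and delete a bounded number of steps at either end. This does not affect $F$ unless the first maximum is within bounded distance of an end. In that case the path stays in a bounded interval, which has exponentially small probability by Lemma 5(c). In particular, for fixed $x\ge0$ and $y\ge1$,
$$G_n^F(x,y)=\sum_{s:\,x+s\ge1}\mu(s)\,G^F_{n-1}(x+s,y)+o(n^{-3/2}). \tag{11}$$
The analogous relation holds for the last step.

By Lemma 5(d), every sequence of admissible $m$ tending to infinity has a subsequence along which all the limits
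$$f^F(t,x,y)=\lim G^F_{m-t}(x,y)/w_m\qquad(t\ge0,\ x,y\ge1)$$
exist. They are at most $Cxy$. Consider the triples with $x\equiv y-1+ts_0\pmod d$, and set $f^F=0$ if $x\le0$ or $y\le0$.

By (11), Lemma 9 applies to $f^F$ in the variables $(t,x)$. Its version for the dual walk applies in $(t,y)$. Every pair $(x,y)$ occurs with some $t$, so on these triples
$$f^F(t,x,y)=c_F\,V(x)\widehat V(y)$$
for a constant $c_F$. Taking $x=0$ and $y=1$ in (11) gives, along the subsequence,
$$\Pr\nolimits_m(F)\to c_F\,\widehat V(1)\sum_s\mu(s)V(s). \tag{12}$$
The factor multiplying $c_F$ is positive.

Now specify a bottom window $(Z_1,Z_2)$ whose prescribed heights, apart from $h_0$, are positive. All other bottom windows have probability zero. Suppose that $Z_1$ ends at height $x$ and $Z_2$ starts at height $y$. The triple $(2K,x,y)$ satisfies the congruence above. Writing $\mu(Z)$ for the probability of a word, we get along the subsequence
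$$\Pr\nolimits_m\big(F,\ \text{bottom window}=(Z_1,Z_2)\big)\to c_F\,\mu(Z_1)\mu(Z_2)\,V(x)\widehat V(y). \tag{13}$$

For the empty condition, the left side of (12) is $1$, so $c_F$ does not depend on the subsequence. By (13), the law of the bottom window converges. By the involution (7), so does the law of the top window. Now (12) shows that $c_F$ is independent of the subsequence for every $F$. Then (13) proves the lemma. ∎

### 3.5 Conclusion

If $\max S=1$, Theorem 2 follows from Theorem 1 and (5). Otherwise, let $\varepsilon>0$. By Lemma 8 we can choose $L$, and then $K$, such that for all large $m$ the number $N(h)$ equals a fixed function of the two $K$-windows with probability at least $1-\varepsilon$. The windows take finitely many values, and their joint law converges by Lemma 10.

The laws of $N(h)$ therefore form a Cauchy sequence in total variation. They converge to a probability law on the positive integers. Hence
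$$\frac{P_m}{E_m}=\frac1{E_m}\sum_{h\in\mathcal E_m}\frac1{N(h)}\longrightarrow\mathbb E[1/N_\infty]=\kappa_S>0 .$$
Together with (5), this gives the asymptotic formula. If $S$ is separated, then $\kappa_S=1$ by Theorem 1. If not, the length $\ell$ in Theorem 1 is a multiple of $d$, and (5) gives $\kappa_S\le1-\rho^{-\ell}<1$. ∎

## 4. Proof of Theorem 3

Let $u_0,\dots,u_{p-1}$ be the starting heights of the up steps of a $(p,q)$-Dyck path. They determine the path. The sequences that arise are exactly those with
$$u_0=0,\qquad 0<u_i\le u_{i-1}+q,\qquad u_i\equiv qi\pmod p\qquad(1\le i\le p-1). \tag{14}$$
The short permutation is the pattern of $u_1,\dots,u_{p-1}$.

**Part (b).** In a binary tree, put $v^-=v-\ell(v)$. The left subtree of $v$ occupies the positions strictly between $v^-$ and $v$. The position $v^-$ is either $0$ or an ancestor of $v$. If $w$ is the left child of $v$, then $w^-=v^-$. If $w$ is the right child of $v$, then $w^-=v$. A tree is the Foata–Strehl tree of a word exactly when the letters increase from parent to child.

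Let $u$ satisfy (14), and take the tree of $u_1,\dots,u_{p-1}$. The position $v^-+1$ is $v$ or a descendant of $v$. Hence
$$u_{v^-}<u_v\le u_{v^-+1}\le u_{v^-}+q .$$
So $u_v-u_{v^-}$ lies strictly between $0$ and $p$ and is congruent to $q\ell(v)$. It therefore equals $\operatorname{res}(v)$, and $u=U$. This proves (ii) and shows that the unlabelled tree determines the path. If $w$ is the left child of $v$, then $w^-=v^-$ and $u_w>u_v$, which gives (i).

Conversely, take any tree satisfying (i). The numbers $U(v)$ are positive and congruent to $qv$ modulo $p$, hence distinct. They increase towards right children by definition, and towards left children by (i). So the tree is the Foata–Strehl tree of $U(1),\dots,U(p-1)$.

If $v$ has no left child, then $\ell(v)=1$ and $U(v)=U(v-1)+q$. Otherwise $v-1$ is a descendant of $v$, and $U(v)<U(v-1)$. Thus $U$ satisfies (14) and comes from a path with the given tree. This proves the characterization and the bijection. The count is (2).

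**Part (c).** Put $i_j=\omega^{-1}(j)$. Suppose that $u$ satisfies (14) and has pattern $\omega$. Then $u_{i_j}-u_{i_{j-1}}$ is positive and congruent to $g_j$, so it is at least $g_j$. Summing over $\omega(i-1)<j\le\omega(i)$ gives the inequalities at ascents. At descents the sum is empty.

Conversely, if the inequalities hold, then $u_{i_j}=g_1+\dots+g_j$ defines a sequence that satisfies (14) and has pattern $\omega$.

**Part (a).** Let $S=\{a,-b\}$. If $a\le b$, then $pa-qb=1$ forces $q<p$, and (b) gives injectivity. The case $q=0$ is trivial. If $a>b$, then $q>p\ge2$ for large admissible $m$. The two sequences $u_i=iq$ and $u_i=i(q-p)$ both satisfy (14), and both give the identity permutation.

Now let $|S|\ge3$. Use the words $Y,Y'$ of (4), without imposing $c-b<a$ or $a'-a<b$, and insert them at the first maximum of any path.

If $|S_-|\ge2$, use the first pair of words. The up steps of the two paths then start at the same points.

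If $|S_+|\ge2$, use the second pair, with $b>0$. In both paths, the inserted up steps after the first start at increasing heights, above the starting points of all other up steps.

In each case two distinct paths have the same short permutation. ∎

**Recovering Theorem 4.13 of [EHR].** Take $p=(k-1)n+1$ and $q=n$. Write $\ell(v)-1=(k-1)t+s$ with $0\le s<k-1$ and $0\le t<n$. Then $\operatorname{res}(v)=n(s+1)-t$.

Each maximal left branch ends at a vertex with $\operatorname{res}=n$. So (i) forces $s=0$ at every vertex. Conversely, if $s=0$ everywhere then (i) holds, since $t$ decreases along left branches. Thus (i) says that every left subtree has size divisible by $k-1$. By induction on subtrees, this is equivalent to the condition on maximal right chains in [EHR].

In this case $(k-1)\operatorname{res}(v)=p-\ell(v)$. Let $\operatorname{lev}(v)$ be the number of right edges on the path from the root to $v$. Then
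$$(k-1)U(v)=p\,(\operatorname{lev}(v)+1)-v .$$
So (ii) orders the vertices by level, and from right to left within a level. This is the levelwise numbering of [EHR].

## 5. Proof of Theorem 4

If $r<a$, both sides vanish. Otherwise consider the digraph on $\{1,\dots,r\}$ with edges $i\to i+a$ and $i\to i-b$. The left side counts walks from $a$ to $1$, with weight $x_i$ for each visit to $i$. Cramer's rule, in its standard combinatorial form (see [V]), expresses this series as
$$\frac{\sum_{(\gamma,\mathcal C)}(-1)^{|\mathcal C|}\,x_{\gamma\cup\mathcal C}}{\sum_{\mathcal C}(-1)^{|\mathcal C|}\,x_{\mathcal C}}. \tag{15}$$
Here $\mathcal C$ is a collection of vertex-disjoint directed cycles, and $|\mathcal C|$ is the number of cycles. The path $\gamma$ is self-avoiding, runs from $a$ to $1$, and is disjoint from $\mathcal C$. Each monomial is the product of the variables of the vertices used.

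Every edge adds $a$ modulo $k$, and $\gcd(a,k)=1$. Suppose that $i\to i'$ and $j\to j'$ are edges with $i<j$ and $i\equiv j\pmod k$. Then $i'\le i+a\le j-b\le j'$. Hence
$$i'\ne j'\ \Longrightarrow\ i'<j'. \tag{16}$$

*Cycles.* Let $f$ be the successor map of a cycle. By (16), $f^k$ is an increasing permutation of the vertices of the cycle in each residue class. So $f^k$ is the identity. The residues have period exactly $k$, so the cycle has length $k$, and its vertex set is a tile. Conversely, a closed walk of length $k$ visits distinct residues, so it is a cycle.

*Paths.* Let $h_1=a,\dots,h_n=1$ be a self-avoiding path. Then $na\equiv1\pmod k$, so $n\equiv e\pmod k$. Suppose $n>k$. The height $h_{1+k}$ is positive, congruent to $a$, and different from $a$. Since $a<k$, we get $h_{1+k}>h_1$. Repeated use of (16) gives $h_n>h_{n-k}\ge1$, a contradiction. So $n=e$, and the vertex set is a root tile. Conversely, the heights $h_1,\dots,h_e$ of a path in $\mathcal E_e$ have distinct residues, so they form a self-avoiding path.

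*Uniqueness.* Let $J$ be the vertex set of a term in (15). Its successor map is a bijection $J\to J$ for a term of the denominator. It is a bijection $J\setminus\{1\}\to J\setminus\{a\}$ for a term of the numerator. This map adds $a$ to residues, and by (16) it is increasing on each residue class. So $J$ determines the term.

Finally, the number of cycles is $|J|/k$ in the denominator and $(|J|-e)/k=\lfloor|J|/k\rfloor$ in the numerator. ∎

Loehr, Warrington and Wilf [LWW] prove an analogous absence of cancellation for circulant determinants with three nonzero diagonals.

**Example.** For $S=\{2,-3\}$, the tiles are the translates of $\{0,1,2,3,4\}$ and $\{0,2,3,4,6\}$. The only root tile is $\{1,2,4\}$. For $r=7$ the series is
$$\frac{x_1x_2x_4}{1-x_1x_2x_3x_4x_5-x_2x_3x_4x_5x_6-x_3x_4x_5x_6x_7-x_1x_3x_4x_5x_7}.$$
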